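\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{flushleft}
{\bf\LARGE The monotonicity formula does not imply Allard's regularity theorem}

\medskip
{\small {\bf MSC (2020):} 28A75, 49Q15, 49Q20}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A measure is called monotone if its density ratios are nondecreasing in the radius at every centre, as they are for a minimal surface. We show that this property cannot replace stationarity in Allard's regularity theorem. For every $n\geq2$ we construct an $n$-dimensional graph in $\R^{n+5}$, with arbitrarily small Lipschitz constant, whose Hausdorff measure is monotone and has density exactly one at every point, but which has no tangent plane at a dense set of points. In codimension two we give an explicit example that is singular along an $(n-2)$-plane. The examples of \v{C}ern\'y, Kol\'a\v{r} and Rokyta had non-unique tangents with density bounded by $2+\eps$. For $n=1$ we prove the opposite result: a monotone graph with small Lipschitz constant is of class $C^{1,\gamma}$.
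\end{abstract}

\section{Introduction}

This paper is about the regularity that can be extracted from the monotonicity formula alone. We begin with the definitions. Write $B(c,r)$ for an open Euclidean ball, $\omega_n$ for the volume of the unit ball of $\R^n$, and $\HH^n$ for Hausdorff measure, normalised to agree with area. A Radon measure $\mu$ on $\R^d$ is \textit{$n$-monotone} if
\begin{equation}\label{mono}
r\longmapsto \frac{\mu(B(c,r))}{\omega_nr^n}\quad\text{is nondecreasing on }(0,\infty)\text{ for every }c\in\R^d .
\end{equation}
The centre $c$ need not lie in the support. The limit of this ratio as $r\to0$ is the \textit{density} of $\mu$ at $c$. The \textit{tangent measures} at $c$ are the weak limits of the measures $A\mapsto r_j^{-n}\mu(c+r_jA)$ with $r_j\to0$. We call an $n$-dimensional set $\Sigma$ monotone if $\HH^n|_\Sigma$ is $n$-monotone.

Minimal surfaces are monotone, and so is the weight of any stationary varifold. Allard's theorem \cite{All}, see also \cite{Sim}, says that a stationary varifold with density at least one is smooth near any point of its support at which the ratio in \eqref{mono} is close to one for some radius. In particular, a stationary set with density one everywhere is a smooth submanifold.

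Part of this theory survives under \eqref{mono} alone. A monotone measure with positive density is rectifiable, by Preiss's theorem \cite{Pre}. De Pauw \cite{DP1} proved that if the density is at least one on the support, then near each point of a dense open subset most of the support lies on a Lipschitz graph with small constant. Differentiability has been obtained under further assumptions that force the density ratios to converge at a definite rate; see De Pauw \cite{DP2} and, for a related doubling condition, David, Kenig and Toro \cite{DKT}.

In the other direction, Kol\'a\v{r} \cite{Kol} found a $1$-monotone measure in the plane with more than one tangent measure at a point. \v{C}ern\'y, Kol\'a\v{r} and Rokyta then looked for examples closer to minimal surfaces, namely sets whose density is at least one and as small as possible. They reached the upper bound $3+\eps$ in $\R^2$ \cite{CKR1} and $2+\eps$ in $\R^3$ \cite{CKR2}. These bounds are far from the range in which Allard's theorem operates, so the following question remains.

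\medskip
\textbf{Question.} \textit{Does Allard's theorem follow from monotonicity? That is, must a monotone set be a $C^1$ submanifold near a point of density one, or at least have a unique tangent there? Must it be $C^1$ somewhere?}
\medskip

For $n\geq2$ the answer to each part is negative, even for Lipschitz graphs.

\begin{theorem}\label{main}
Let $n\geq2$ and $\eps>0$. There is a map $u:\R^n\to\R^5$ with $\Lip u\leq\eps$ whose graph $\Sigma\subset\R^{n+5}$ has the following properties.
\begin{enumerate}
\item[(i)] $\Sigma$ is monotone.
\item[(ii)] At every point of $\Sigma$ the density of $\HH^n|_\Sigma$ equals one, and every tangent measure is the restriction of $\HH^n$ to an $n$-plane.
\item[(iii)] The points with more than one tangent measure are dense in $\Sigma$.
\end{enumerate}
In particular, no nonempty relatively open subset of $\Sigma$ is a $C^1$ submanifold.
\end{theorem}

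All density ratios centred on this set lie between $1$ and $1+\eps^2$. So, apart from stationarity, the hypotheses of Allard's theorem hold at every point and every scale. The set is obtained by inserting, at a dense sequence of points, copies of one explicit singularity, which is our second result.

\begin{theorem}\label{one}
Let $n\geq2$ and $\eps>0$. There is a map $u:\R^n\to\R^2$ with $\Lip u\leq\eps$, smooth outside $\{0\}\times\R^{n-2}$, whose graph satisfies {\rm(i)} and {\rm(ii)} and has a continuum of tangent measures at each point above $\{0\}\times\R^{n-2}$.
\end{theorem}

For $n=2$ the map has the form
\[
u(z)=\alpha(\log|z|)\,\frac{z^2}{\bar z}+a(\log|z|)\,z,\qquad z\in\C .
\]
As $z\to0$, the amplitude $\alpha$ tends slowly to zero while $a$ keeps oscillating. Slowly turning planes are a familiar source of graphs that are not $C^1$, and such singularities can be placed on a dense set; see Toro \cite{Tor}. The difficulty here is to satisfy \eqref{mono} exactly, for all balls, without the freedom of a variable multiplicity. The first term of $u$ makes this possible. Near a plane, \eqref{mono} reduces to a quadratic inequality, and for the function $z^2/\bar z$ this inequality can be checked in closed form. It is strict except for balls centred at the origin. For those balls, the growth of $\alpha$ pays for the turning of the plane.

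The restriction $n\geq2$ in both theorems is necessary.

\begin{theorem}\label{curves}
There are absolute constants $\eps_1,\gamma>0$ with the following property. Let $\Gamma$ be the graph of a map $u:\R\to\R^m$ with $\Lip u\leq\eps_1$, and let $0<r_0\leq\infty$. Suppose that $r^{-1}\HH^1(\Gamma\cap B(c,r))$ is nondecreasing on $(0,r_0)$ for every $c$. Then $u$ is of class $C^{1,\gamma}$. If $r_0=\infty$, then $u$ is affine.
\end{theorem}

Curved examples with $r_0<\infty$ exist; see \v{C}ern\'y \cite{Cer}. We have not tried to optimise the codimension in Theorem \ref{main}, and we do not know whether Theorems \ref{main} and \ref{one} hold for hypersurfaces.

Section 2 studies the density ratios of nearly flat two-dimensional graphs and proves Theorem \ref{one}. Section 3 shows how to insert a new singularity and proves Theorem \ref{main}. Section 4 is independent of the other two and proves Theorem \ref{curves}.

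\section{Density ratios of nearly flat graphs}

In this section and the next we work with $n=2$ and identify $\R^2$ with $\C$. Higher dimensions will follow by taking products. Matrices and bilinear forms carry the Hilbert--Schmidt norm, and $J(P)=\det(I+P^TP)^{1/2}$. We fix a small absolute constant $\eps_0>0$. A map $u:\R^2\to\R^m$ is \textit{admissible} if $\Lip u\leq\eps_0$ and $u$ is smooth outside a finite set. Let $\Sigma_u$ be its graph. For $c=(x,h)\in\R^2\times\R^m$ put
\[
M_u(c,r)=\HH^2(\Sigma_u\cap B(c,r))=\int_{\Omega_r}J(\nabla u),\qquad
\Omega_r=\{y:|y-x|^2+|u(y)-h|^2<r^2\}.
\]
Note that $1\leq J(\nabla u)\leq1+(\Lip u)^2$ and
\[
\dist(c,\Sigma_u)\leq|u(x)-h|\leq(1+\eps_0)\dist(c,\Sigma_u).
\]

The ball $B(c,r)$ is \textit{central} if $\dist(c,\Sigma_u)\leq r/2$. For such a ball, use polar coordinates $y=x+se^{i\theta}$. The function $s^2+|u-h|^2$ is less than $r^2$ for $s\leq3r/4$, and it is strictly increasing in $s$ on $[3r/4,r]$. Hence $\Omega_r=\{s<R(\theta)\}$ with $3r/4\leq R\leq r$. For all but finitely many $\theta$ we have $\partial_rR=r/(R+(u-h)\cdot\partial_su)$. Therefore
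\begin{equation}\label{D}
D_u(c,r):=r\,\partial_r\frac{M_u(c,r)}{r^2}
=\int_0^{2\pi}\frac{R\,J(\nabla u)}{R+(u-h)\cdot\partial_su}\,d\theta-\frac{2M_u(c,r)}{r^2},
\end{equation}
where the integrand is evaluated at $s=R(\theta)$. By dominated convergence, $D_u$ is continuous on the set of central balls. It depends only on the surface near the closed ball. It is unchanged when a similarity is applied to both the surface and the ball.

\begin{lemma}\label{far}
Let $u$ be admissible.

{\rm(a)} If $B(c,r)$ is central and $u$ is $\eps$-Lipschitz near the closed disc $\overline{B(x,r)}$, then
\[
\big|D_u(c,r)-2\pi r^{-2}|u(x)-h|^2\big|\leq C\eps .
\]
In particular $D_u(c,r)\geq1/4$ if $r/4\leq\dist(c,\Sigma_u)\leq r/2$.

{\rm(b)} If $D_u\geq0$ for all central balls, then $\Sigma_u$ is monotone.
\end{lemma}

\begin{proof}
(a) The integral in \eqref{D} is $2\pi+O(\eps)$, and $R^2=r^2-|u(x)-h|^2+O(\eps r^2)$.

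(b) Put $d=\dist(c,\Sigma_u)$ and $M(r)=M_u(c,r)$. By hypothesis $r^{-2}M$ is nondecreasing for $r\geq2d$, so it suffices to consider $r\leq3d$. Then $|u-h|\geq r/4$ on $\Omega_r$, so $\Omega_r\subset B(x,\lambda r)$ with $\lambda=\sqrt{15}/4$. If a point of $\Omega_r$ is moved by at most $\sigma$, the function $|y-x|^2+|u(y)-h|^2$ increases by at most $2(\lambda+\eps_0)r\sigma+2\sigma^2$. So $\Omega_{r+t}$ contains the $\sigma$-neighbourhood of $\Omega_r$, where $\sigma=t/(\lambda+\eps_0)+o(t)$. The Brunn--Minkowski inequality and $|\Omega_r|\leq\pi\lambda^2r^2$ give
\[
\liminf_{t\downarrow0}\frac{M(r+t)-M(r)}{t}\geq\frac{2\sqrt{\pi|\Omega_r|}}{\lambda+\eps_0}
\geq\frac{2M(r)}{\lambda(\lambda+\eps_0)(1+\eps_0^2)\,r}\geq\frac{2M(r)}{r}.
\]
Since $M$ is left continuous, $r^{-2}M$ is nondecreasing on $(0,3d]$.
\end{proof}

We next linearise $D$ at a plane. Write $\DD(u,\xi)=D_u((\xi,0),1)$, and define
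\begin{align}
\Lambda(v,\xi)&=(r\partial_r-2)\Big|_{r=1}\Big[\frac12\int_{B(\xi,r)}|\nabla v|^2-\frac12\int_0^{2\pi}|v(\xi+re^{i\theta})|^2\,d\theta\Big]\label{L1}\\
&=\int_0^{2\pi}\Big(\frac12|\nabla v|^2-v\cdot\partial_sv+|v|^2\Big)(\xi+e^{i\theta})\,d\theta-\int_{B(\xi,1)}|\nabla v|^2 .\label{L2}
\end{align}
This is the derivative of an energy of the type introduced by Weiss \cite{Wei}. It is additive over orthogonal components of $v$.

\begin{lemma}\label{blow}
Let $\xi_j\to\xi$, $P_j\to0$ and $0<\eta_j\to0$, and let $u_j(y)=P_j(y-\xi_j)+\eta_jv_j(y)$ be admissible. Let $v$ be Lipschitz and of class $C^1$ away from $0$. Suppose that on the disc $B(0,|\xi|+2)$ the Lipschitz constants of $u_j$ tend to zero, $v_j\to v$ uniformly, $\nabla v_j\to\nabla v$ locally uniformly away from $0$, and
\[
|\nabla v_j(y)|\leq C(1+|\log|y||).
\]
Then $\eta_j^{-2}\DD(u_j,\xi_j)\to\Lambda(v,\xi)$.
\end{lemma}

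\begin{proof}
Suppose first that $P_j=0$. We have $R_j^2=1-\eta_j^2|v_j|^2$ and $J(\nabla u_j)=1+(\frac12+o(1))\eta_j^2|\nabla v_j|^2$. Insert this in \eqref{D}, using $|\Omega_1|=\frac12\int R_j^2\,d\theta$. We find that $\eta_j^{-2}\DD(u_j,\xi_j)$ equals \eqref{L2} for $v_j$, with the unit circle replaced by the curve $s=R_j(\theta)$. The error is $o(1)$ times the integrals of $1+|\nabla v_j|^2$ over this curve and its interior.

The integrands converge almost everywhere. On the curve, $|y|$ is at least a constant times the angular distance from $\theta$ to some direction $\theta_j$. So the logarithmic bound makes the integrands uniformly integrable, and the claim follows.

In general, rotate about $(\xi_j,0)$, by a rotation tending to the identity, so that the graph of $P_j(y-\xi_j)$ becomes horizontal. The point $(y,u_j(y))$ goes to $(\Psi_j(y),\eta_jN_jv_j(y))$. Here the matrices $N_j$ tend to $I$, and $\Psi_j$ tends to the identity in the Lipschitz norm. After a horizontal translation by $-\Psi_j(0)$, the maps $N_jv_j\circ\Psi_j^{-1}$ satisfy the hypotheses on a slightly smaller disc, with the same limit $v$. The first case now applies.
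\end{proof}

A vector-valued symmetric bilinear form $A$ on $\R^2$ will be called \textit{strict} if
\[
2|A|^2>|\tr A|^2 .
\]
The difference of the two sides is the classical coefficient in the expansion of the area of small extrinsic balls \cite{KaP,KoP}. An orthogonal sum of nonnegative multiples of strict forms, not all zero, is strict. Our model function is
\[
V(z)=z^2/\bar z,\qquad\text{that is,}\qquad V(se^{i\theta})=se^{3i\theta}.
\]

\begin{lemma}\label{comp}
{\rm(a)} If $Q(y)=\frac12A(y,y)$ and $k$ is a constant vector, then
\[
\Lambda(Q-k,\xi)=\frac{\pi}{16}\big(2|A|^2-|\tr A|^2\big)+2\pi|k-Q(\xi)|^2 .
\]

{\rm(b)} For $\lambda\geq0$ and $k\in\C$,
\[
\Lambda(\lambda V-k,\xi)=2\pi\Big(\lambda^2|\xi|^2+|k|^2-2\lambda\,(1-|\xi|^{-4})_+\;k\cdot V(\xi)\Big),
\]
where the last term is zero for $|\xi|\leq1$. This quantity is positive unless $k=0$ and $\lambda\xi=0$.

{\rm(c)} The Hessian $\nabla^2V(z)$ is strict for every $z\neq0$.
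\end{lemma}

\begin{proof}
(a) By the divergence theorem, the bracket in \eqref{L1} is unchanged when a linear function of $y-\xi$ is added to $v$. So we may assume $\xi=0$. We have
\[
\int_{B(0,r)}|\nabla Q|^2=\frac\pi4|A|^2r^4,\qquad
\int_0^{2\pi}|A(e^{i\theta},e^{i\theta})|^2\,d\theta=\frac\pi4\big(2|A|^2+|\tr A|^2\big).
\]
Hence the bracket equals $\frac{\pi}{32}(2|A|^2-|\tr A|^2)r^4-\pi|k|^2$ plus a multiple of $r^2$. The operator $r\partial_r-2$ annihilates the last term.

(b) We have $|\nabla V|^2=10$ and $|V(z)|=|z|$. For $|\zeta|=1$,
\[
V(\xi+r\zeta)=\frac{(\xi+r\zeta)^2}{\bar\xi+r/\zeta}.
\]
If $r>|\xi|$, the right side is holomorphic in the unit disc and vanishes at $\zeta=0$, so its mean over $|\zeta|=1$ is zero. If $r<|\xi|$, expanding the denominator in powers of $1/\zeta$ shows that the mean is $V(\xi)(1-r^2/|\xi|^2)^2$. So the bracket in \eqref{L1} equals
\[
4\pi\lambda^2r^2-\pi\Big(\lambda^2|\xi|^2+|k|^2-2\lambda\,(1-r^2/|\xi|^2)_+^2\;k\cdot V(\xi)\Big).
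\]
Applying $r\partial_r-2$ gives the formula. Positivity follows from $|V(\xi)|=|\xi|$ and $(1-|\xi|^{-4})_+<1$.

(c) Since $V$ is homogeneous of degree one, the radial direction lies in the kernel of its Hessian. Hence $|\nabla^2V|=|\Delta V|=8/|z|$.
\end{proof}

Lemma \ref{blow} gives no sign when the limit is $\Lambda(V,0)=0$. For that case we need smooth dependence on the data. Let $\BB$ be the Banach space of Lipschitz maps from $\{|y|\leq2\}$ to $\R^m$ that are $C^5$ on the annulus $\{1/2\leq|y|\leq2\}$. Its norm is the sum of the two natural norms.

\begin{lemma}\label{smooth}
The functional $\DD$ is of class $C^4$ near $(0,0)$ in $\BB\times\R^2$, and $\frac12d_u^2\DD(0,\xi)[v,v]=\Lambda(v,\xi)$. If $P$ and $\xi$ are small, then $\DD$ and $d_u\DD$ vanish at $(P(\cdot-\xi),\xi)$.
\end{lemma}

\begin{proof}
The substitution $(u,\xi,R)\mapsto(u,\nabla u)(\xi+R(\theta)e^{i\theta})$ is of class $C^4$, with values in the continuous functions of $\theta$, for $R$ continuous and near $1$. By the implicit function theorem, the radial function $R$ depends on $(u,\xi)$ in a $C^4$ way. So does the integral in \eqref{D}. Split $M_u$ at the circle $|y|=2/3$. The inner part is analytic in $\nabla u\in L^\infty$, and the outer part is treated by the same substitution.

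Expanding \eqref{D} gives $\DD(\eta v,\xi)=\eta^2\Lambda(v,\xi)+o(\eta^2)$. It also gives $\DD(\eta v,\xi)=O(\eta^2)$ uniformly for $v$ bounded in the Lipschitz norm. The rotation used in Lemma \ref{blow} then shows that $\DD(P(\cdot-\xi)+\eta v,\xi)=O(\eta^2)$.
\end{proof}

We now define the singularity. Fix a smooth function $\varphi:\R\to(0,\infty)$ with $\varphi'<0$, such that $\varphi(\sigma)=\log|\sigma|$ for $\sigma\leq-2$ and $\varphi(\sigma)=1/\sigma$ for $\sigma\geq2$. For small $\delta>0$ put
\[
\alpha(t)=\delta e^{-\varphi(\delta^2t)/4},\qquad a(t)=\delta\sin\varphi(\delta^2t),\qquad \kappa(t)=-\varphi'(\delta^2t)>0,
\]
and
\begin{equation}\label{w}
w(z)=w_\delta(z)=\alpha(\log|z|)V(z)+a(\log|z|)z,\qquad w(0)=0 .
\end{equation}
The map $w$ is odd, and $|\nabla^kw(z)|\leq C_k\delta|z|^{1-k}$ for $k\geq0$.

Write $p=(\alpha,a)$ and $\sigma=\delta^2t$. We have
\[
\kappa\leq\frac{C}{1+|\sigma|},\qquad|\varphi''(\sigma)|\leq\frac{C\kappa}{1+|\sigma|},\qquad\alpha^2\geq\frac{c\,\delta^2}{(1+|\sigma|)^{1/2}} .
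\]
Consequently, with constants independent of $\delta$,
\begin{equation}\label{slow}
\begin{gathered}
\alpha'=\tfrac14\delta^2\kappa\alpha,\qquad |p''|+|p'|^2+\alpha^2|p'|\leq C\delta^3\kappa\alpha^2,\\
|p^{(k)}|\leq C_k\delta^2\alpha\quad(k\geq1).
\end{gathered}
\end{equation}
Also $\alpha$ and $\kappa$ change by a bounded factor when $t$ changes by at most one. Since $\alpha$ is increasing, the last estimate in \eqref{slow} shows that, for every $r>0$,
\begin{equation}\label{resc}
\frac{w(ry)}{r}=a(\log r)\,y+\alpha(\log r)\big(V(y)+e(y)\big),
\end{equation}
where the error $e$ satisfies
\[
|\nabla^ke(y)|\leq C_{k,K}\,\delta^2|y|^{1-k}(1+|\log|y||)\qquad(|y|\leq K,\ k\geq0).
\]

\begin{lemma}\label{centre}
If $\delta$ is small, then $D_w(0,r)\geq c\,\delta^2\kappa(\log r)\,\alpha(\log r)^2>0$ for all $r>0$. In particular $rD_w(0,r)\to\infty$ as $r\to\infty$.
\end{lemma}

\begin{proof}
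Write $z=e^{\tau+i\theta}$ and $w=e^\tau U$, where $U=\alpha(\tau)e^{3i\theta}+a(\tau)e^{i\theta}$. The point $(z,w)$ has norm $e^t$ when $t=\tau+g$, where $g=\frac12\log(1+|U|^2)$. This defines $\tau=\tau(t,\theta)$, with $|\tau-t|\leq1$ and $\partial_t\tau=1+O(|p'(\tau)|)$. For $r=e^t$ we get
\[
\ell(t):=\frac{\partial_rM_w(0,r)}{r}=\int_0^{2\pi}\frac{J(\nabla w)\,e^{-2g}}{1+\partial_\tau g}\,d\theta
=\int_0^{2\pi}\Psi\big(\theta,p(\tau),p'(\tau)\big)\,d\theta ,
\]
where $\Psi$ is a smooth function that does not depend on $\delta$. Put $F(p)=\int_0^{2\pi}\Psi(\theta,p,0)\,d\theta$. Differentiate in $t$ and then replace $\tau$ by $t$. By \eqref{slow},
\[
\ell'(t)=\nabla F(p(t))\cdot p'(t)+O(\delta^3\kappa\alpha^2).
\]

For constant $\alpha$ and $a$, the number $F(\alpha,a)$ is twice the area, inside the unit ball, of the graph of $\alpha V+az$. So $F(0,a)=2\pi$. The substitution $z\mapsto iz$ shows that $F$ is even in $\alpha$. Finally $\Psi(\theta,(\alpha,0),0)=1+4\alpha^2+O(\alpha^4)$. Hence $F=2\pi+\alpha^2G(\alpha,a)$, with $G$ smooth and $G(0,0)=8\pi$. Using \eqref{slow} again,
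\[
\ell'=2\alpha\alpha'G+O(\delta^3\kappa\alpha^2)=(4\pi+O(\delta))\,\delta^2\kappa\alpha^2 .
\]
It remains to note that
\[
D_w(0,e^t)=\ell(t)-2\int_{-\infty}^te^{2(t'-t)}\ell(t')\,dt'=\int_{-\infty}^te^{2(t'-t)}\ell'(t')\,dt'.
\]
For fixed $\delta$, the resulting lower bound is of order $(\log r)^{-2}$ as $r\to\infty$.
\end{proof}

The next proposition treats all other balls. It allows a curved background $b$, which is needed in Section 3. The target is now $\C\times\R^m$ with $m\geq0$.

\begin{proposition}\label{key}
Let $b:\R^2\to\C\times\R^m$ satisfy one of the following.
\begin{enumerate}
\item[(A)] $b=0$.
\item[(B)] $b$ is admissible, $\Lip b\leq\eps_0/2$, $b$ is smooth near $0$, and $b(y)=(0,Q(y))+O(|y|^3)$, where $Q$ is a quadratic form with strict Hessian.
\end{enumerate}
Let $\delta_j\to0$, $w_j=w_{\delta_j}$ and $u_j=(w_j,0)+b$. Let $B(c_j,r_j)$ be central for $u_j$, with $c_j=(x_j,h_j)$. In case {\rm(B)} assume that $x_j\to0$ and $r_j\to0$. Then, for all large $j$:
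\begin{enumerate}
\item[(i)] $D_{u_j}(c_j,r_j)>0$;
\item[(ii)] in case {\rm(A)}, if $|x_j|\leq2r_j$, then $D_{u_j}(c_j,r_j)\geq D_{w_j}(0,r_j)$;
\item[(iii)] if $x_j\neq0$, the second fundamental form of $\Sigma_{u_j}$ above $x_j$ is strict.
\end{enumerate}
\end{proposition}

\begin{proof}
We may pass to subsequences freely. Put $\beta=0$ and $Q=0$ in case (A), and $\beta=1$ in case (B). Write $D_j=D_{u_j}(c_j,r_j)$. For each fixed $K$, the Lipschitz constant of $u_j$ on $B(x_j,Kr_j)$ tends to zero.

Suppose that $x_j\neq0$, and put $K_j=\alpha(\log|x_j|)/|x_j|+\beta$, where $\alpha$ is defined with $\delta=\delta_j$. Apply \eqref{resc} with $r=|x_j|$. Along a subsequence we get
\begin{equation}\label{hess}
K_j^{-1}\nabla^2u_j(y_j)\to A=\big(\lambda_1\nabla^2V(z_0),\lambda_2\nabla^2Q\big)
\quad\text{whenever }|y_j-x_j|=o(|x_j|).
\end{equation}
Here $z_0=\lim x_j/|x_j|$, $\lambda_1,\lambda_2\geq0$ and $\lambda_1+\lambda_2=1$, with $\lambda_2=0$ in case (A). The form $A$ is strict by Lemma \ref{comp}(c). Since $\nabla u_j(x_j)\to0$, this proves (iii).

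For (i) and (ii), let $d_j=|u_j(x_j)-h_j|/r_j$. If $d_j$ is bounded below, Lemma \ref{far}(a) shows that $D_j$ is bounded below, while $D_{w_j}(0,r_j)\to0$. So we assume that $d_j\to0$.

\medskip
\textit{Case 1: $|x_j|/r_j\to\infty$.} Put $\eta_j=r_jK_j+d_j$, which tends to zero. By \eqref{hess},
\[
\frac{u_j(x_j+r_jy)-h_j}{r_j}=\nabla u_j(x_j)y+\eta_jv_j(y),\qquad v_j\to\frac\lambda2A(y,y)-k
\]
in $C^2(B(0,2))$, where $\lambda\geq0$ and $\lambda+|k|=1$. By Lemmas \ref{blow} and \ref{comp}(a), $\eta_j^{-2}D_j$ has a positive limit.

\medskip
\textit{Case 2: $\xi_j=x_j/r_j\to\xi$.} Put $\alpha_j=\alpha(\log r_j)$, $a_j=a(\log r_j)$ and $q_j=\beta r_jQ$. Write $h_j/r_j=(a_j\xi_j+k_j,\,l_j)$ and $W_j(y)=w_j(r_jy)/r_j$. Then
\begin{equation}\label{Uj}
\frac{u_j(r_jy)-h_j}{r_j}=\big(W_j(y)-a_j\xi_j-k_j,\ q_j(y)-l_j\big)+E_j(y).
\end{equation}
Here $W_j=a_jy+\alpha_j(V+e_j)$ as in \eqref{resc}, and $E_j=O(\beta r_j^2)$ in $C^5$ on bounded sets.

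Put $\eta_j=\alpha_j+\beta r_j+|k_j|+|l_j|$, which tends to zero. Lemma \ref{blow} applies to \eqref{Uj} with $P_jy=(a_jy,0)$ and gives
\[
\eta_j^{-2}D_j\to\Lambda(\lambda_1V-k,\xi)+\Lambda(\lambda_2Q-l,\xi),\qquad\lambda_1+\lambda_2+|k|+|l|=1,
\]
where again $\lambda_2=0$ in case (A). The same lemma gives $D_{w_j}(0,r_j)=o(\alpha_j^2)$, because $\Lambda(V,0)=0$. So (i) and (ii) hold if the limit is positive. By Lemma \ref{comp}, the only other possibility is
\begin{equation}\label{exc}
\xi_j\to0,\qquad\beta r_j+|k_j|+|l_j|=o(\alpha_j).
\end{equation}

\medskip
\textit{Case 3: \eqref{exc} holds.} The maps \eqref{Uj} tend to zero in $\BB$, and $d_u\DD(0,0)=0$. So deleting $E_j$ changes $D_j$ by $o(\beta r_j^2)$. For $(\xi,k)$ near the origin of $\R^2\times\C$, define
\[
g_j(\xi,k)=\alpha_j^{-2}\,\DD\big((W_j-a_j\xi-\alpha_jk,\ q_j-l_j),\ \xi\big).
\]
Thus $D_j=\alpha_j^2g_j(\xi_j,k_j/\alpha_j)+o(\beta r_j^2)$. Since $W_j$ is odd and $q_j$ is even, $g_j$ is an even function of $(\xi,k)$.

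We claim that $g_j$ is convex on a fixed ball about the origin when $j$ is large. Let $\psi$ be a smooth cutoff with $\psi=0$ for $|y|\leq1/4$ and $\psi=1$ for $|y|\geq1/2$. Replacing $e_j$ by $\psi e_j$ alters the surface only well inside the unit ball. It therefore changes $g_j$ by an additive constant. After this replacement, the first argument of $\DD$ is $L_{j,\xi}+\alpha_jv_{j,k}$, where
\[
L_{j,\xi}(y)=(a_j(y-\xi),0),\qquad v_{j,k}=\big(V+\psi e_j-k,\ (q_j-l_j)/\alpha_j\big)\to(V-k,0)\ \text{ in }\BB .
\]
By Lemma \ref{smooth} and Taylor's formula, the modified function equals
\[
\int_0^1(1-s)\,d_u^2\DD(L_{j,\xi}+s\alpha_jv_{j,k},\xi)[v_{j,k},v_{j,k}]\,ds .
\]
Since $\DD$ is $C^4$, this converges in $C^2$ near the origin to $\Lambda(V-k,\xi)=2\pi(|\xi|^2+|k|^2)$. The claim follows.

An even convex function has its minimum at the origin. Hence
\[
D_j\geq\DD\big((W_j,\,q_j-l_j),0\big)-o(\beta r_j^2).
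\]
The functional $v\mapsto\DD((W_j,v),0)$ is even, and $W_j\to0$ in $\BB$. So Lemma \ref{smooth} gives
\[
\DD\big((W_j,\,q_j-l_j),0\big)=D_{w_j}(0,r_j)+\Lambda(q_j-l_j,0)+o(\beta r_j^2+|l_j|^2).
\]
By Lemma \ref{comp}(a), $\Lambda(q_j-l_j,0)\geq c(\beta r_j^2+|l_j|^2)$. Therefore $D_j\geq D_{w_j}(0,r_j)$ for large $j$, and this is positive by Lemma \ref{centre}.
\end{proof}

We say that a Lipschitz map $u$ is \textit{flat at $y_0$} if
\[
\lim_{r\to0}\ \inf_P\ r^{-2}\int_{B(y_0,r)}|\nabla u-P|^2=0 .
\]
In that case every sequence of blow-ups of $u$ at $y_0$ has a subsequence converging to a linear map, locally uniformly and in $W^{1,2}_{\rm loc}$. So every tangent measure of $\HH^2|_{\Sigma_u}$ above $y_0$ is the area measure of a plane, and the density there is one. The tangent measure is unique exactly when $u$ is differentiable at $y_0$.

An admissible map $u$ will be called \textit{strictly monotone} if it has the following four properties.
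\begin{enumerate}
\item[(S1)] $D_u(c,r)>0$ for every central ball.
\item[(S2)] For each $K$, $\ rD_u(c,r)\to\infty$ as $r\to\infty$, uniformly over central balls with $|c|\leq r+K$.
\item[(S3)] The second fundamental form of $\Sigma_u$ is strict wherever $u$ is smooth.
\item[(S4)] $u$ is flat at every point.
\end{enumerate}
These properties are unchanged if the same surface is written as an admissible graph over another plane. For (S4), note that the base variable then changes by a bi-Lipschitz map, and the slope changes by a smooth map.

\begin{corollary}\label{base}
Let $m\geq0$. For all small $\delta$, the map $(w_\delta,0):\R^2\to\C\times\R^m$ is strictly monotone. Its blow-ups at the origin are the maps $z\mapsto(az,0)$ with $a\in[-\delta,\delta]$.
\end{corollary}

\begin{proof}
Suppose that (S1) or (S3) failed for a sequence $\delta_j\to0$. This would contradict Proposition \ref{key} in case (A). In the same way, for small $\delta$ we have $D_{(w,0)}(c,r)\geq D_w(0,r)$ for all central balls with $|x|\leq2r$. Together with Lemma \ref{centre}, this gives (S2).

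As $t\to-\infty$ we have $\alpha(t)\to0$, while the limit points of $a(t)$ fill $[-\delta,\delta]$. So (S4) and the last assertion follow from \eqref{resc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
For $n=2$, take $u=w_\delta$ with $\delta$ small, and apply Corollary \ref{base} and Lemma \ref{far}(b).

For $n>2$, take $\Sigma_u\times\R^{n-2}$. Put $\Phi(r)=r^{-2}M_u(c,r)$. By Fubini's theorem,
\begin{equation}\label{prod}
\frac{\HH^n\big((\Sigma_u\times\R^{n-2})\cap B((c,c'),r)\big)}{r^n}=\int_{|s|<1}(1-|s|^2)\,\Phi\big(r\sqrt{1-|s|^2}\big)\,ds ,
\end{equation}
where $s\in\R^{n-2}$. The right side is nondecreasing in $r$. The tangent measures of the product are the products of those of $\HH^2|_{\Sigma_u}$ with Lebesgue measure on $\R^{n-2}$.
\end{proof}

\section{Proof of Theorem \ref{main}}

The main step is to insert a singularity at a prescribed smooth point without losing strict monotonicity. At such a point the second fundamental form takes values in a space of dimension at most three. In codimension five, two normal directions therefore remain free for $w_\delta$.

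\begin{lemma}\label{insert}
Let $u:\R^2\to\R^5$ be strictly monotone, with $\Lip u<\eps_0/8$. Suppose that $u$ is smooth near $y_0$, and let $\eta>0$. Then there is a strictly monotone map $\tilde u:\R^2\to\R^5$ such that
\begin{enumerate}
\item[(i)] $\Lip(\tilde u-u)<\eta$, and $\tilde u=u$ outside $B(y_0,\eta)$;
\item[(ii)] $\tilde u$ is not differentiable at $y_0$, and it is smooth at every other point at which $u$ is smooth.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose Euclidean coordinates in $\R^7$ in which $(y_0,u(y_0))$ is the origin and the tangent plane there is $\R^2\times\{0\}$. Write the normal space as $\C\times\R^3$, so that the second fundamental form at the origin takes values in $\R^3$. The surface is then the graph of a strictly monotone map $b$, and $b$ satisfies condition (B) of Proposition \ref{key}.

Fix a smooth cutoff $\chi$, supported in $B(0,1)$, with $\chi=1$ on $B(0,1/2)$. For small $\rho>0$ put
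\[
f_\rho(y)=\big(\chi(y/\rho)\,w_{\rho^2}(y),0\big),\qquad b_\rho=b+f_\rho .
\]
Then
\begin{equation}\label{pert}
\Lip f_\rho\leq C\rho^2,\qquad |\nabla^2f_\rho(y)|\leq C\rho\quad\text{for }|y|\geq\rho/8 .
\end{equation}
In the original coordinates, $\Sigma_{b_\rho}$ is the graph of a map that agrees with $u$ outside $B(y_0,C\rho)$. On that disc the tangent planes of both surfaces tend to the tangent plane at the origin as $\rho\to0$. So (i) holds for small $\rho$. Since $\nabla b(0)=0$, the maps $b_\rho$ and $(w_{\rho^2},0)$ have the same blow-ups at the origin. This gives (ii) and (S4). It remains to verify (S1)--(S3) for $b_\rho$ when $\rho$ is small.

\medskip
\textit{Proof of {\rm(S3)}.} Only points $y_j$ with $0<|y_j|\leq\rho_j\to0$ need to be considered. If $|y_j|<\rho_j/2$, we apply Proposition \ref{key}(iii). Otherwise \eqref{pert} gives $\nabla^2b_{\rho_j}(y_j)\to(0,\nabla^2Q)$, which is strict, and $\nabla b_{\rho_j}(y_j)\to0$.

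\medskip
\textit{Large balls, and proof of {\rm(S2)}.} By Lemma \ref{far}(a), we need only consider balls with $\dist(c,\Sigma_{b_\rho})<r/4$. If $r\geq10\rho$, such a ball is central for $b$ as well, and we claim that
\begin{equation}\label{large}
|D_{b_\rho}(c,r)-D_b(c,r)|\leq C\rho/r .
\end{equation}
Indeed, the two areas in \eqref{D} differ by at most $C\rho^2$. The two integrands are bounded, and they agree unless the segment $\{x+se^{i\theta}:3r/4\leq s\leq r\}$ meets $\overline{B(0,\rho)}$. The set of such $\theta$ has measure at most $C\rho/r$. This proves \eqref{large}, and (S2) follows.

If $|c|>r+2\rho$, the two surfaces agree near the closed ball, so $D_{b_\rho}(c,r)=D_b(c,r)>0$. Now fix $r_1>0$. By (S1), (S2) and the continuity of $D_b$,
\[
\inf\{rD_b(c,r):\ B(c,r)\text{ central},\ r\geq r_1,\ |c|\leq r+1\}>0 .
\]
By \eqref{large}, $D_{b_\rho}>0$ for all central balls with $r\geq r_1$ once $\rho$ is small enough, depending on $r_1$.

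\medskip
\textit{Small balls, and proof of {\rm(S1)}.} Suppose that $\rho_j\to0$ and $D_{b_{\rho_j}}(c_j,r_j)\leq0$ for central balls with $c_j=(x_j,h_j)$. By the previous step, $r_j\to0$ and $c_j\to0$. By Lemma \ref{far}(a),
\[
d_j=|b_{\rho_j}(x_j)-h_j|/r_j\to0 .
\]

If $|x_j|+r_j<\rho_j/2$ for infinitely many $j$, then $b_{\rho_j}=(w_{\rho_j^2},0)+b$ near $\overline{B(x_j,r_j)}$. This contradicts Proposition \ref{key}(i). So we may assume that $|x_j|+r_j\geq\rho_j/2$.

In that case the oscillation of $\nabla f_{\rho_j}$ on $B(x_j,2r_j)$ is $o(r_j)$. If $r_j\geq\rho_j/8$, this follows from the first estimate in \eqref{pert}. If $r_j<\rho_j/8$, the disc lies in $\{|y|\geq\rho_j/8\}$, and it follows from the second. Put $\eta_j=r_j+d_j$. Along a subsequence,
\[
\frac{b_{\rho_j}(x_j+r_jy)-h_j}{r_j}=P_jy+\eta_jv_j(y),\qquad P_j\to0,\qquad v_j\to\lambda\,(0,Q)-k
\]
in the Lipschitz norm on $B(0,2)$, where $\lambda\geq0$ and $\lambda+|k|=1$. By Lemmas \ref{blow} and \ref{comp}(a), $\eta_j^{-2}D_{b_{\rho_j}}(c_j,r_j)$ has a positive limit. This contradiction proves (S1).
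\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{prod} it suffices to treat $n=2$. We may assume that $\eps<\eps_0/8$. Let $y_1=0,y_2,y_3,\dots$ be distinct points forming a dense subset of $\R^2$. By Corollary \ref{base}, choose a strictly monotone map $u_1=(w_\delta,0):\R^2\to\C\times\R^3$ with $\Lip u_1<\eps/2$.

Suppose that $u_k$ is strictly monotone, has $\Lip u_k<\eps$, is smooth outside $\{y_1,\dots,y_k\}$, and is not differentiable at $y_k$. The Lipschitz maps that are differentiable at $y_k$ form a closed set for the seminorm $\Lip$. So there is $\theta_k>0$ such that no map $v$ with $\Lip(v-u_k)\leq\theta_k$ is differentiable at $y_k$. Lemma \ref{insert}, applied at $y_{k+1}$, gives a strictly monotone map $u_{k+1}$ with $u_{k+1}(0)=0$ and
\[
\Lip(u_{k+1}-u_k)<2^{-k-1}\min\{\eps,\theta_1,\dots,\theta_k\}.
\]

The maps $u_k$ converge in the Lipschitz norm to a map $u$ with $\Lip u\leq\eps$ and $\Lip(u-u_k)\leq\theta_k$ for all $k$. We check the three assertions.

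Each $\Sigma_{u_k}$ is monotone by Lemma \ref{far}(b), and $\HH^2|_{\Sigma_{u_k}}$ converges weakly to $\HH^2|_{\Sigma_u}$. For each $c$ we therefore have $M_{u_k}(c,r)\to M_u(c,r)$ outside a countable set of radii. Since $M_u(c,\cdot)$ is left continuous, (i) follows.

Flatness at a point is preserved by convergence in the Lipschitz norm. So $u$ is flat at every point, which gives (ii).

Finally, $u$ is not differentiable at any $y_k$. Hence the tangent measure above $y_k$ is not unique, and (iii) holds.
\end{proof}

\section{Proof of Theorem \ref{curves}}

Let $\eps=\Lip u$ be small. Parametrise $\Gamma$ by arc length as $X:\R\to\R^{1+m}$, and put $T=X'$. Then $T$ stays within distance $\eps$ of the first coordinate vector. For an interval $I$, let $T_I$ be the mean of $T$ over $I$, and put
\[
E(I)=\frac1{|I|}\int_I|T-T_I|^2=1-|T_I|^2,\qquad E(s,r)=E([s-r,s+r]).
\]
The first lemma uses balls whose centres need not lie on the curve.

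\begin{lemma}\label{chord}
For every $s$ and almost every $r<r_0/2$,
\begin{equation}\label{ode}
r\,\partial_rE(s,r)\geq\tfrac1{10}|T(s+r)-T(s-r)|^2-C\eps^2E(s,r).
\end{equation}
\end{lemma}

\begin{proof}
Let $I=[s_1,s_2]=[s-r,s+r]$, where $s_1,s_2$ are Lebesgue points of $T$. Put $T_i=T(s_i)$, $e=T_I/|T_I|$ and $L=|X(s_2)-X(s_1)|=|I||T_I|$. Let $\tau_i$ be the component of $T_i$ orthogonal to $e$, and put $N=|\tau_1|^2+|\tau_2|^2$. Consider the ball $B(c,\varrho)$ given by
\[
k=\frac{\tau_2-\tau_1}{4},\qquad c=\frac{X(s_1)+X(s_2)}{2}-\frac L2k,\qquad\varrho=\frac L2\sqrt{1+|k|^2}<r_0 .
\]
Both endpoints $X(s_i)$ lie on its boundary.

Put $\zeta=(X-c)\cdot e$, which increases along the curve. The component of $X-c$ orthogonal to $e$ is at most $C\eps(L+|\zeta|)$. So $|X-c|<\varrho$ when $|\zeta|\leq L/4$, and the derivative of $|X-c|$ has the sign of $\zeta$ when $|\zeta|\geq L/4$. Hence the ball meets $\Gamma$ exactly in the arc between the two endpoints.

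The length of $\Gamma$ inside the ball is differentiable with respect to the radius at $\varrho$. Monotonicity says that this length is at most $\varrho$ times its derivative, that is,
\[
|I|\leq\frac L2(1+|k|^2)\Big(\frac1{T_2\cdot(e+k)}+\frac1{T_1\cdot(e-k)}\Big).
\]
Now $|I|/L=(1-E(I))^{-1/2}\geq1+E(I)/2$. Expanding the right side to second order, we obtain
\begin{align*}
\tfrac12E(I)&\leq|k|^2+\tfrac14N-\tfrac12k\cdot(\tau_2-\tau_1)+C\eps^2N\\
&\leq\big(\tfrac14+C\eps^2\big)N-\tfrac1{16}|T_2-T_1|^2 .
\end{align*}
On the other hand,
\[
\partial_r\big(2rE(s,r)\big)=|T_1-T_I|^2+|T_2-T_I|^2\geq N .
\]
Combining the two inequalities gives \eqref{ode}.
\end{proof}

\begin{lemma}\label{decay}
There are absolute constants $K>1$ and $\eps_1>0$ such that, if $\eps\leq\eps_1$ and $K|I|<r_0$, then
\[
E(I)\leq(1-1/K)\sup\{E(I'):I'\subset KI\}.
\]
Here $KI$ is the interval concentric with $I$ and $K$ times as long.
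\end{lemma}

\begin{proof}
Suppose not. Then for each $j$ there are a curve with $\eps\leq1/j$ and an interval $I$ with $j|I|<r_0$ such that
\[
E(I)>(1-1/j)S,\qquad S=\sup\{E(I'):I'\subset jI\}.
\]
After a translation and a dilation, $I=[-j^{-1/2},j^{-1/2}]$. Put $f=T/\sqrt S$ and $\tilde E=E/S$, so that $\tilde E\leq1$ on all subintervals of $jI$. All limits below are as $j\to\infty$. For $|s|\leq2$ and $j^{-1/2}\leq r_1<r_2\leq4$, integrating \eqref{ode} gives
\begin{equation}\label{int}
\frac1{10}\int_{r_1}^{r_2}|f(s+r)-f(s-r)|^2\,\frac{dr}r\leq\tilde E(s,r_2)-\tilde E(s,r_1)+o(1),
\end{equation}
uniformly in $s,r_1,r_2$.

First take $s=0$ and $r_1=j^{-1/2}$. We get $\tilde E(0,r)\to1$ uniformly for $r\in[1,4]$. We also get
\begin{equation}\label{even}
\int_0^4|f(r)-f(-r)|^2\,dr\to0,
\end{equation}
since the part of this integral over $[0,j^{-1/2}]$ is at most $4j^{-1/2}$. An even function has the same variance on $[0,r]$ as on $[-r,r]$. So \eqref{even} implies that
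\begin{equation}\label{half}
\tilde E([0,r])\to1\quad\text{uniformly for }r\in[1,4].
\end{equation}

Next take $s\in[1,2]$, $r_1=s$ and $r_2=3$ in \eqref{int}. By \eqref{half} we have $\tilde E(s,s)\to1$, so the integral tends to zero. With $x=r-s$, this gives
\[
\int_0^1|f(x+2s)-f(-x)|^2\,dx\to0
\]
uniformly in $s$. By \eqref{even} we may replace $f(-x)$ by $f(x)$. Integrating over $s\in[1,2]$, we obtain
\[
\int_0^1\!\int_3^4|f(y)-f(x)|^2\,dy\,dx\to0 .
\]
Hence $\tilde E([0,1])\to0$, which contradicts \eqref{half}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{curves}]
Put $S(r)=\sup\{E(I):|I|\leq r\}$. Then $S\leq\eps^2$, and Lemma \ref{decay} gives $S(r)\leq(1-1/K)S(Kr)$ whenever $Kr<r_0$. Define $\gamma>0$ by $K^{-2\gamma}=1-1/K$. Iterating, we obtain
\[
S(r)\leq C\eps^2(r/r_1)^{2\gamma}\qquad\text{for }0<r<r_1<r_0 .
\]
By Campanato's characterisation of H\"older functions \cite{Cam}, $T$ is $\gamma$-H\"older continuous. Hence $u$ is of class $C^{1,\gamma}$. If $r_0=\infty$, we let $r_1\to\infty$ and find that $T$ is constant.
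\end{proof}

\end{document}
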